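\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmA}{Theorem A}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{eg}[thm]{Example}
\newcommand{\la}{\lambda}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathscr P^\ell_n}
\newcommand{\sts}{\mathsf s}
\newcommand{\stt}{\mathsf t}
\newcommand{\TT}{\mathsf T}
\newcommand{\EE}{\mathsf E}
\newcommand{\II}{\mathbf I}
\newcommand{\ui}{\underline i}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\pos}{pos}
\DeclareMathOperator{\Std}{Std}
\DeclareMathOperator{\Path}{Path}

\begin{document}

\title[A short proof of the super-strong linkage principle]{The super-strong linkage principle for cyclotomic Hecke and diagrammatic Cherednik algebras: a short proof}
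\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Bowman and Cox's super-strong linkage principle, in all levels and over any field. One telescoping sum identifies the degree of a diagram with the degree of a path in the alcove geometry. The principle then follows by examining a single weight space, without any use of the defining relations of the algebras.
\end{abstract}

\maketitle

\section*{Introduction}

The graded decomposition numbers of symmetric groups, cyclotomic Hecke algebras and diagrammatic Cherednik algebras are hard to compute in positive characteristic. Bowman and Cox \cite{BC} discovered that they can be bounded, degree by degree, by counting paths in an alcove geometry. Their result sharpens the strong linkage principle \cite{And} in type $A$. We state it first for symmetric groups. The statement in all levels is Theorem~\ref{main}.

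\begin{thmA}[Bowman--Cox]
Suppose that the ground field has characteristic $p>h$, and that the partitions $\la$ and $\mu$ of $n$ have at most $h$ columns. For every $k\in\ZZ$,
\[
[S(\la):D(\mu)\langle k\rangle]\leqslant |\{\sts\in\Path^+(\la,\stt^\mu)\mid \deg\sts=k\}|.
\]
Moreover, $D(\mu)$ can occur in $S(\la)$ only if $\la\uparrow\mu$.
\end{thmA}

In \cite{BC} the bound is deduced from a path basis of a subquotient $A_h(n,\theta,\kappa)$ of the Cherednik algebra, and the work lies in obtaining that basis. Semistandard tableaux of every weight are constructed inductively, the degrees of their diagrams are found by a case analysis, and a further induction matches them with paths. A graded Morita equivalence then carries the result to the Hecke algebra. Later, Bowman, Cox, Hazi and Michailidis \cite{BCHM} constructed path bases directly on the Hecke side, by calculating with the quiver Hecke relations. Bounds of this kind can also be read from those bases.

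Our proof needs no path basis and no Morita equivalence. From representation theory we take only the tableau bases which define the Specht and Weyl modules, and the unitriangularity which holds in every cellular algebra. Two observations make this enough.
\begin{itemize}
\item The degree gained by adding a box is a sum of second differences. Read by diagonals, this sum is the degree of a tableau. Read by strands, it is the degree of a diagram. Read by columns, it telescopes to the degree of a path.
\item Distance from the origin increases as one goes up in the linkage order, and also as one goes down in the dominance order. This forces the residue sequence of $\stt^\mu$ to occur in the simple module labelled by $\mu$.
\end{itemize}

The other ideas have earlier sources. Detecting a simple module by an extremal residue sequence is the method of ladder weights, which goes back to \cite{Jam,LLT}. Our last step follows the graded, level one version of Kleshchev and Nash \cite[Section~3]{KN}, with the second observation replacing their dominance lemma. The degree function on paths comes from \cite{GW,BCS}. The dictionary between standard tableaux and paths, including residues and degrees, appears in \cite{BELS} in level one and in \cite{BCHM} in higher levels; see also \cite{LP} for one-column multipartitions. Boxes are also compared by rows in \cite{BCHM}. Lemma~\ref{sep} is a version of \cite[Lemma~4.5]{BC}, and the unfolding in Proposition~\ref{unfold} is adapted from \cite[Theorem~8.4]{BC}. We prove everything that we need from this list.

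Section~\ref{cellular} fixes notation for cellular algebras. Section~\ref{algebras} introduces the algebras and computes the weight spaces of their cell modules. Section~\ref{geometry} translates the answer into paths, and Section~\ref{linkage} proves the theorem.

\section{Graded cellular algebras}\label{cellular}

Throughout, $\Bbbk$ is an arbitrary field. We use the following facts from \cite[Section~2]{HM}. A graded cellular $\Bbbk$-algebra has graded cell modules $\Delta(\la)$ indexed by a poset. Each $\Delta(\la)$ has a graded quotient $L(\la)$ which is simple or zero, and the non-zero quotients are all the graded simple modules, up to shift. For $L(\nu)\neq0$ put
\[
d_{\la\nu}(t)=\sum_{k\in\ZZ}[\Delta(\la):L(\nu)\langle k\rangle]\,t^k.
\]
Then $d_{\nu\nu}(t)=1$, and $d_{\la\nu}(t)=0$ unless $\nu\trianglelefteq\la$. Multiplication by an idempotent $\EE$ of degree zero is exact, so graded dimensions satisfy
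\begin{equation}\label{exact}
\dim_t\EE\Delta(\la)=\sum_{\nu\trianglelefteq\la,\ L(\nu)\ne0}d_{\la\nu}(t)\,\dim_t\EE L(\nu).
\end{equation}
Inequalities between Laurent polynomials are meant coefficient by coefficient.

\section{Cyclotomic Hecke and diagrammatic Cherednik algebras}\label{algebras}

Fix positive integers $n,h,\ell$ and let $e>h\ell$. We allow $e=\infty$, in which case congruence modulo $e$ means equality. We take the weighting $\theta=(1,\dots,\ell)$ and a multicharge $\kappa$ represented by integers with
\begin{equation}\label{charge}
\kappa_m+h\leqslant\kappa_{m+1}\quad(1\leqslant m<\ell),\qquad \kappa_\ell+h<\kappa_1+e.
\end{equation}
These are the standing assumptions of \cite{BC}: $\kappa$ is $h$-admissible, and is normalised as in \cite[Remark~4.7]{BC}. The normalisation loses nothing, as Remark~\ref{norm} explains.

\subsection{Boxes and tableaux}

Let $\PP$ be the set of $\ell$-multipartitions of $n$, and let $\PP(h)$ consist of those with at most $h$ columns in each component. We view a multipartition as a set of boxes $(r,c,m)$, where $r$ is the row, $c$ the column and $m$ the component. The {\sf position} and {\sf residue} of a box are
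\[
\pos(r,c,m)=m+\ell(r-c),\qquad \res(r,c,m)=\kappa_m+c-r\pmod e.
\]
We also apply these formulas to auxiliary boxes in row $0$. The boxes with a given position $q\in\ZZ$ form one diagonal of one component, and so they share a residue $\res(q)$. Note that $\res(q\pm\ell)=\res(q)\mp1$, and that $\res(m)=\kappa_m$ for $1\leqslant m\leqslant\ell$.

\begin{lem}\label{sep}
Let $A=(r,c,m)$ and $B=(r',c',m')$ have the same residue, with $c\leqslant h$ and $\pos A<\pos B$. Then
\[
\text{\rm(i)}\ \ r'>r,\qquad\qquad\text{\rm(ii)}\ \ \pos B>\pos A+h\ell.
\]
\end{lem}

\begin{proof}
Put $\delta=(r'-c')-(r-c)$. Then $\pos B-\pos A=\ell\delta+m'-m>0$ and $\delta\equiv\kappa_{m'}-\kappa_m\pmod e$. If $m'>m$, then $\delta\geqslant0$, and so $\delta\geqslant\kappa_{m'}-\kappa_m\geqslant h$ by \eqref{charge}. If $m'\leqslant m$, then $\delta>0$, and so $\delta\geqslant e+\kappa_{m'}-\kappa_m\geqslant h+1$. In both cases (ii) follows, and $r'-r=\delta+c'-c\geqslant1$.
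\end{proof}

In the {\sf $\theta$-dominance order}, $\nu\trianglelefteq\mu$ means that there is a residue-preserving bijection $\mu\to\nu$ which strictly increases the position of every box that it does not fix. This is Webster's order, in the form given in \cite[Section~1]{Bow}. We set
\[
\|\la\|^2=\sum_{(r,c,m)\in\la}(2r-1),
\]
which is the sum of the squares of the column lengths of $\la$.

\begin{lem}\label{order}
If $\mu\in\PP(h)$ and $\nu\trianglelefteq\mu$, then $\nu\in\PP(h)$ and $\|\nu\|\geqslant\|\mu\|$. When $\ell=1$, this also holds for the classical dominance order.
\end{lem}

\begin{proof}
We obtain $\nu$ from $\mu$ by moving boxes to strictly later rows. This is familiar for the classical order, and follows from Lemma~\ref{sep}(i) for the $\theta$-dominance order. Hence no first row grows, and $\sum(2r-1)$ does not decrease.
\end{proof}

A {\sf standard tableau} $\sts\in\Std(\la)$ is a way of building $\la$ from the empty multipartition by adding one addable box at a time. Its {\sf residue sequence} $\res\sts$ lists the residues of these boxes in order.

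\begin{defn}\label{tabdeg}
Let $A$ be an addable box of $\nu$. For $q\in\ZZ$ put
\[
f_A(q)=\begin{cases}1&\text{if }q>\pos A\text{ and }\res(q)=\res A,\\0&\text{otherwise,}\end{cases}
\]
and write $f_A(B)=f_A(\pos B)$ for a box $B$. Set
\[
\deg(\nu,A)=\sum_{B\text{ addable to }\nu}f_A(B)\ -\sum_{B\text{ removable from }\nu}f_A(B).
\]
The {\sf degree} of a standard tableau is the sum of these numbers over its $n$ steps.
\end{defn}

This is the usual degree \cite{BKW,Bow}. (Counting the addable and removable boxes of $\nu\cup\{A\}$ instead gives the same number.) We shall use it in the following form.

\begin{lem}\label{second}
Writing $f=f_A$, we have
\begin{equation}\label{sum}
\deg(\nu,A)=\sum_{m=1}^{\ell}f(m)+\sum_{B\in\nu}\Big(f(\pos B-\ell)-2f(\pos B)+f(\pos B+\ell)\Big).
\end{equation}
\end{lem}

\begin{proof}
Let $n_q$ be the number of boxes of $\nu$ on the diagonal $q$. Let $\chi_q=1$ if this is a main diagonal, that is, if $1\leqslant q\leqslant\ell$, and let $\chi_q=0$ otherwise. A neighbouring diagonal $q\pm\ell$ has $n_q$ or $n_q+1$ boxes if it is nearer than $q$ to the main diagonal of its component, and $n_q-1$ or $n_q$ boxes otherwise. The diagonal $q$ has an addable box exactly when both neighbours take the larger value, and a removable box exactly when both take the smaller. Thus $\chi_q+n_{q-\ell}-2n_q+n_{q+\ell}$ is the number of addable boxes on $q$ minus the number of removable ones. Multiply by $f(q)$ and sum over $q$.
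\end{proof}

\subsection{The algebras and their cell modules}\label{list}

We consider three kinds of graded cellular algebra. Each has an idempotent $\EE(\ui)$ of degree zero for every sequence $\ui$ of $n$ residues.

\smallskip
(a) The group algebra $\Bbbk\mathfrak S_n$, where $\ell=1$ and $e=p$, with the classical dominance order \cite{BKW,HM}.

\smallskip
(b) The cyclotomic quiver Hecke algebra $H_n(\kappa)$, or its quotient $\mathcal Q_{\ell,h,n}(\kappa)$ with poset $\PP(h)$, with the cellular structure for the $\theta$-dominance order \cite{Bow}.

\smallskip
In these two cases the cell modules are the Specht modules $S(\la)$, and the $\EE(\ui)$ are the quiver Hecke idempotents. The module $S(\la)$ has a basis $\{\psi_\sts\mid\sts\in\Std(\la)\}$ with $\deg\psi_\sts=\deg\sts$ and $\EE(\ui)\psi_\sts=\delta_{\ui,\res\sts}\psi_\sts$.

\smallskip
(c) The diagrammatic Cherednik algebra $\mathbf A(n,\theta,\kappa)$, with the $\theta$-dominance order on $\PP$ \cite{Web,Bow}.

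\smallskip
We describe its cell modules in the conventions of \cite[Section~3]{BC}. Fix a sufficiently small $\epsilon>0$. For $B=(r,c,m)$ put $\II_B=\pos B+(r+c)\epsilon$, and for $\alpha\in\PP$ put $\II_\alpha=\{\II_B\mid B\in\alpha\}$. A {\sf semistandard tableau} of shape $\la$ and weight $\alpha$ is a bijection $\TT:\la\to\II_\alpha$ with
\[
\TT(1,1,m)>m,\qquad \TT(r,c,m)>\TT(r-1,c,m)+\ell,\qquad \TT(r,c,m)>\TT(r,c-1,m)-\ell.
\]
The module $\Delta(\la)$ has a basis of diagrams $C_\TT$, indexed by the semistandard tableaux of shape $\la$. For each $B\in\la$, the diagram $C_\TT$ has a solid strand of residue $\res B$ running from $\II_B$ at the bottom to $\TT(B)$ at the top, and a ghost of this strand $\ell$ units to its left. For each $m$ it has a vertical red line of residue $\kappa_m$ at $m$. No two of these curves cross twice. The degree of $C_\TT$ is a sum over crossings. A solid $i$-strand contributes $-2$ on crossing another solid $i$-strand, and $+1$ on crossing a ghost of residue $i-1$ or a red line of residue $i$. All other crossings contribute $0$.

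Vertical strands at the points of $\II_\alpha$, with any choice of residues, form an idempotent. It fixes each $C_\TT$ having those points and residues at the top, and kills the others. We write $\mathsf 1_\alpha$ for this idempotent when the residues are those of the boxes of $\alpha$. We write $\EE(\ui)$ for it when $\alpha=\omega:=(\varnothing,\dots,\varnothing,(1^n))$ and the residues, from left to right, are $\ui$.

\begin{rmk}\label{trunc}
The algebra $A_h(n,\theta,\kappa)$ of \cite{BC} is obtained from (c) by factoring out the $\mathsf 1_\alpha$ with $\alpha\notin\PP(h)$ and truncating by $u=\sum_\alpha\mathsf 1_\alpha$. Its Weyl modules are the $u\Delta(\la)$ for $\la\in\PP(h)$. The idempotent $\mathsf 1_\nu$ is itself a cellular basis element of shape $\nu$, so $uL(\nu)\neq0$ for every $\nu$. Truncation therefore sends composition series to composition series. Thus $A_h(n,\theta,\kappa)$ has the same numbers $d_{\la\mu}(t)$ as (c), and needs no separate treatment.
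\end{rmk}

\begin{prop}\label{char}
In each of the cases {\rm(a)}, {\rm(b)} and {\rm(c)},
\[
\dim_t\EE(\ui)\Delta(\la)=\sum_{\sts\in\Std(\la),\ \res\sts=\ui}t^{\deg\sts}.
\]
\end{prop}

\begin{proof}
Only (c) needs an argument. The formula is known there too \cite{Web,Bow}, but it can be seen directly from \eqref{sum}. The points of $\II_\omega$ are $a\ell+(a+1)\epsilon$ for $1\leqslant a\leqslant n$. They are more than $\ell$ apart and lie to the right of all red lines. Numbering them from left to right therefore identifies semistandard tableaux of weight $\omega$ with standard tableaux.

Suppose that such a tableau adds the box $A$, of residue $i$, to the shape $\nu$. At the top of the diagram, the strand of $A$ and its ghost lie to the right of the strands of all $B\in\nu$. So the crossings of non-zero degree between these curves and the earlier or red ones are as follows.
\[
\begin{array}{lll}
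\text{solid $A$, red $m$:}&\kappa_m\equiv i\text{ and }m>\II_A,&\text{degree }+1;\\
\text{solid $A$, ghost $B$:}&\res B=i-1\text{ and }\II_B-\ell>\II_A,&\text{degree }+1;\\
\text{solid $A$, solid $B$:}&\res B=i\text{ and }\II_B>\II_A,&\text{degree }-2;\\
\text{ghost $A$, solid $B$:}&\res B=i+1\text{ and }\II_B+\ell>\II_A,&\text{degree }+1.
\end{array}
\]
We may replace $\II$ by $\pos$ in these strict inequalities, because a box of $\nu$ on the diagonal of $A$, or on a neighbouring one, has a smaller value of $r+c$ than $A$. The four lines are now the four terms of \eqref{sum}.
\end{proof}

\section{Alcove geometries and paths}\label{geometry}

\subsection{The geometry}

The definitions in this subsection are those of \cite[Sections~5 and~8]{BC}. For $c\leqslant h$, give column $c$ of component $m$ the index $j=h(m-1)+c$. Write $[r,j]$ for the box $(r,c,m)$, and put $\rho_j=1-\kappa_m-c$. (The vector $\rho$ of \cite{BC} differs from ours by a constant, which has no effect.) We identify a multipartition having at most $h$ columns in each component with its vector of column lengths in $\mathbb R^{h\ell}$. Then $\|\la\|$ is the Euclidean norm.

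The {\sf walls} are the hyperplanes
\[
\{z\in\mathbb R^{h\ell}\mid z_j-z_k=b\},\qquad j\neq k,\quad b\in\ZZ,\quad b\equiv\rho_k-\rho_j\pmod e.
\]
The orthogonal reflections in them generate the $\rho$-shifted action of the affine Weyl group (the finite Weyl group if $e=\infty$). By \eqref{charge} the $\rho_j$ are distinct modulo $e$, so no wall contains the origin. We call the open half-space containing the origin the {\sf near side} of a wall, and the opposite one its {\sf far side}. A point $x\in\ZZ^{h\ell}$ is {\sf dominant} if $x_j\geqslant x_{j+1}$ whenever $j$ and $j+1$ belong to the same component.

We write $x\uparrow y$ if $y$ is obtained from $x$ by a sequence of reflections, possibly empty, each of which moves the current point from the near side of a wall to its far side. Every such reflection increases the distance from the origin. Hence
\begin{equation}\label{far}
x\uparrow y\ \text{ and }\ x\neq y\quad\Longrightarrow\quad\|x\|<\|y\|.
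\end{equation}

\begin{defn}
A {\sf path} is a sequence $\sts=(\sts(0),\dots,\sts(n))$ which starts at the origin and moves at each step by a standard basis vector $\varepsilon_j$. A step scores $+1$ for each wall that it leaves towards the near side, and $-1$ for each wall that it reaches from the far side. The {\sf degree} of the path is its total score.

If $\sts(a)$ lies on a wall, then reflecting all later points in that wall gives another path. Let $\sim$ be the equivalence relation generated by these moves. Let $\Path(\la,\stt)$ be the set of paths $\sts\sim\stt$ ending at $\la$, and let $\Path^+(\la,\stt)$ consist of those whose points are all dominant.
\end{defn}

For $\la\in\PP(h)$, listing the successive shapes of a tableau identifies $\Std(\la)$ with the set of all dominant paths ending at $\la$. For any path, dominant or not, define the residue of the step $x\to x+\varepsilon_j$ to be
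\[
\res[x_j+1,j]=-(x_j+\rho_j)\pmod e.
\]
This extends the residue sequence of a tableau. Reflection in a wall $z_j-z_k=b$ interchanges the directions $\varepsilon_j$ and $\varepsilon_k$, and it interchanges $x_j+\rho_j$ and $x_k+\rho_k$ modulo $e$. Therefore equivalent paths have the same residue sequence.

\begin{defn}
For $\mu\in\PP(h)$, the {\sf distinguished path} $\stt^\mu\in\Std(\mu)$ is constructed backwards from $\mu$, by repeatedly deleting the removable box of greatest position.
\end{defn}

\subsection{The degree of a path}

\begin{prop}\label{degree}
For $\la\in\PP(h)$, the degree of any $\sts\in\Std(\la)$ as a tableau equals its degree as a path.
\end{prop}

\begin{proof}
Consider a step $x\to x+\varepsilon_j$ of $\sts$. It adds the box $A=[r,j]$, where $r=x_j+1$. Put $i=\res A$ and $f=f_A$. By Lemma~\ref{sep}(i), $f$ vanishes on all boxes in rows $0$ and $1$. In particular $f(m)=0$ for $1\leqslant m\leqslant\ell$. Moving one box down a column adds $\ell$ to the position, so \eqref{sum} telescopes in each column to give
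\begin{equation}\label{tele}
\deg(x,A)=\sum_{k=1}^{h\ell}\big(f[x_k+1,k]-f[x_k,k]\big).
\end{equation}
Let $B$ be one of the boxes in \eqref{tele}. Then $f(B)=1$ if and only if $B$ has residue $i$ and lies in a row later than $r$. Off the diagonal of $A$ this follows from Lemma~\ref{sep}(i), applied to $A,B$ or to $B,A$. On that diagonal both conditions fail, since the later columns of the component of $A$ have length less than $r$.

The term $k=j$ of \eqref{tele} is thus zero. The step can only leave or reach walls $z_j-z_k=b$ with $k\neq j$. It increases $z_j-z_k$, so it scores at such a wall exactly when $b<0$.
\begin{itemize}
\item It leaves such a wall if and only if $\res[x_k+1,k]=i$, and then $b=r-(x_k+1)$.
\item It reaches such a wall if and only if $\res[x_k,k]=i$, and then $b=r-x_k$.
\end{itemize}
The two scores are therefore $f[x_k+1,k]$ and $-f[x_k,k]$.
\end{proof}

\subsection{Reflections of the distinguished path}

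\begin{lem}\label{out}
No step of $\stt^\mu$ scores at any wall. Thus $\deg\stt^\mu=0$, and $\stt^\mu$ always leaves a wall towards the far side.
\end{lem}

\begin{proof}
With the notation of the previous proof, we must show that $f$ vanishes on $[x_k,k]$ and $[x_k+1,k]$. Suppose that column $k$ lies in component $m$, and that this component of $x+\varepsilon_j$ has $a$ rows. If $a=0$, the two boxes lie in rows $0$ and $1$, where $f$ vanishes. If $a>0$, the last box of row $a$ is removable, so the choice of $A$ gives $\pos A\geqslant m+\ell(a-h)$. Both boxes then have position at most $m+\ell a\leqslant\pos A+h\ell$, and Lemma~\ref{sep}(ii) applies.
\end{proof}

\begin{prop}\label{unfold}
Let $\sts$ be any path. Then $\sts\sim\stt^\mu$ if and only if $\res\sts=\res\stt^\mu$, and in that case $\sts(n)\uparrow\mu$.
\end{prop}

\begin{proof}
We have seen that equivalent paths have the same residue sequence. Suppose that $\res\sts=\res\stt^\mu$. We use downward induction on the largest $a$ such that the two paths agree up to time $a$. The case $a=n$ is trivial.

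If $a<n$, the next steps of the two paths have different directions $\varepsilon_j,\varepsilon_k$ and the same residue. Hence $\sts(a)$ lies on a wall $z_j-z_k=b$ whose reflection interchanges $\sts(a+1)$ and $\stt^\mu(a+1)$. By Lemma~\ref{out}, $\sts(a+1)$ is on the near side. A step changes $z_j-z_k$ by $0$ or $\pm1$, so $\sts$ stays on the near side until it returns to the wall or ends.

Reflect just this portion of $\sts$, and call the new path $\sts'$. This takes two moves if $\sts$ returns to the wall and one otherwise, so $\sts'\sim\sts$. The endpoint is either unchanged or reflected from the near side, so $\sts(n)\uparrow\sts'(n)$. Finally, $\sts'$ agrees with $\stt^\mu$ up to time $a+1$. By induction, $\sts'\sim\stt^\mu$ and $\sts'(n)\uparrow\mu$.
\end{proof}

\section{The super-strong linkage principle}\label{linkage}

The following theorem comprises \cite[Theorems~8.1 and~8.4, Corollary~8.5]{BC}. Case (a) is Theorem~A.

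\begin{thm}[Bowman--Cox]\label{main}
Let $\Bbbk$ be any field and let $\la,\mu\in\PP(h)$. For $A_h(n,\theta,\kappa)$, and for each algebra of Subsection~\ref{list}, we have $L(\mu)\neq0$ and
\[
d_{\la\mu}(t)\leqslant\sum_{\sts\in\Path^+(\la,\stt^\mu)}t^{\deg\sts}.
\]
If $\Path(\la,\stt^\mu)\neq\emptyset$, and in particular if $d_{\la\mu}(t)\neq0$, then $\la\uparrow\mu$.
\end{thm}

\begin{proof}
By Remark~\ref{trunc} it suffices to treat (a), (b) and (c). Put $\EE=\EE(\res\stt^\mu)$. Propositions~\ref{char}, \ref{degree} and~\ref{unfold} give, for every $\nu\in\PP(h)$,
\begin{equation}\label{paths}
\dim_t\EE\Delta(\nu)=\sum_{\sts\in\Path^+(\nu,\stt^\mu)}t^{\deg\sts},
\end{equation}
and they show that $\Path(\nu,\stt^\mu)$ is empty unless $\nu\uparrow\mu$.

Let $\nu\lhd\mu$. Then $\nu\in\PP(h)$ and $\|\nu\|\geqslant\|\mu\|$ by Lemma~\ref{order}, so \eqref{far} rules out $\nu\uparrow\mu$. Hence $\EE$ kills $\Delta(\nu)$, and so also its quotient $L(\nu)$. On the other hand, $\dim_t\EE\Delta(\mu)\geqslant1$, because $\stt^\mu$ has degree zero. Applying \eqref{exact} to $\Delta(\mu)$, we find that $L(\mu)\neq0$ and $\dim_t\EE L(\mu)\geqslant1$. Applying it to $\Delta(\la)$ now gives
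\[
d_{\la\mu}(t)\leqslant d_{\la\mu}(t)\dim_t\EE L(\mu)\leqslant\dim_t\EE\Delta(\la).
\]
By \eqref{paths}, this is the required bound.
\end{proof}

\begin{eg}
Take $\mathfrak S_8$ with $p=5$, $h=4$, $\kappa_1=0$ and $\mu=(2^4)$. The residue sequence of $\stt^\mu$ is $(0,1,4,0,3,4,2,3)$. Exactly one other standard tableau has this residue sequence, and it has shape $\la=(4,2^2)$ and degree $1$. Hence $d_{\la\mu}(t)\leqslant t$. Equality holds, since $\la$ and $\mu$ are adjacent in the Brauer tree of their block.

This example also shows why the chains defining $\uparrow$ must be allowed to pass through non-dominant points, as they do in the proof of \cite[Theorem~8.4]{BC}. The point $\mu=(4,4,0,0)$ is on the far side of exactly three walls. Its reflections in them are $(3,4,1,0)$, $(2,4,0,2)$ and $(4,3,0,1)$, and none of these is dominant.
\end{eg}

\begin{rmk}\label{norm}
A multicharge is $h$-admissible when its entries are pairwise at least $h$ apart modulo $e$. Since $e>h\ell$, one of the cyclic gaps then exceeds $h$, so \eqref{charge} holds after renumbering the components. Theorem~\ref{main} remains true for the algebras with the original numbering, provided that $\stt^\mu$ is constructed using the new one. Indeed, Lemma~\ref{sep}(i) needs only $\delta\geqslant h$, which follows from admissibility in any numbering. Lemma~\ref{sep}(ii) is used only to prove Lemma~\ref{out}, whose conclusion concerns walls and is unaffected by renumbering.
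\end{rmk}

\end{document}
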